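# On the Generalized Degrees of Freedom of the Multi-Hop Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two unicast flows over a cascade of $L\ge2$ symmetric Gaussian interference channels with perfect channel knowledge, where direct links have strength $1$ and cross links have strength $\alpha$. For almost all channel gains, we determine the generalized degrees-of-freedom (GDoF) region for every $L$ and $\alpha$. Both users achieve $\max\{1,\alpha\}$, except possibly when $L$ is odd and $\alpha>1$. In that case the region is given by $d_1,d_2\le\min\{\alpha,L\}$ and $d_1+d_2\le\alpha+L-1$. We also show that keeping each message secret from the other destination costs no GDoF *if and only if* $L$ is even or $\alpha\le L-1$.

## I. Introduction

The GDoF metric was introduced by Etkin, Tse and Wang [1], who determined it for the one-hop two-user interference channel. With more hops, interference can be cancelled over the air. This technique, called interference neutralization, was developed in [2] for partially connected two-hop networks. Gou et al. [3] combined it with alignment to show that the fully connected two-hop network has two degrees of freedom. The degrees of freedom of all layered two-unicast networks were then found in [4].

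Degrees-of-freedom results treat all links as equally strong. Wang and Jafar [5] studied the sum GDoF of the symmetric $L$-hop network, in which direct and cross links differ in strength, when the transmitters know the channel only to finite precision. With perfect channel knowledge, an even number of hops can be neutralized in pairs as in [3]. This is not enough for an odd number of hops under strong interference, because the strong links then carry each message to the *wrong* destination. The two flows must change places using only weak links, while sharing the strong links. To our knowledge, the GDoF in this case has remained open for every odd $L\ge3$.

In this work we determine the GDoF region for all $L\ge2$ and $\alpha\ge0$. For even $L$ the answer is a direct extension of [3], included for completeness. For odd $L$ and $\alpha>1$, we show that two flows of full rate $\alpha$ can change places exactly when $\alpha\le L-1$. For $L-1<\alpha<L+1$ the region is strictly smaller than the cut-set bound. The threshold $L-1$ also decides whether secrecy is free. For one hop, secrecy is known to be costly over a wide range of strengths [6], [7].

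The schemes are first built for a deterministic model over a field of rational functions. They are transferred to the Gaussian network by real interference alignment [8], with the channel cross-ratio treated as a formal variable as in [3], [9]. For $1<\alpha\le2$, the exchange of flows is reduced to finding three unipotent matrices with prescribed Jordan forms and product $-I$. This is an instance of the Deligne–Simpson problem [10], [11], and we solve it explicitly over $\mathbb Q$. For larger $\alpha$ we use a shift-register scheme, related in spirit to the wire-reversal circuit of [12].

Section II gives the models and Section III states the results. Sections IV and V contain the converse and the schemes, with two lemmas deferred to the appendices. Section VI concludes. We write $\mathbb I$, $\mathbb H$ and $\mathrm h$ for mutual information, entropy and differential entropy.

## II. System Models and Preliminaries

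### A. Gaussian multi-hop interference channel

The network has layers $0,1,\dots,L$, each with two nodes. In hop $\ell$, node $k$ of layer $\ell$ receives
$$y_{k,\ell}=\sqrt P\,h_{kk,\ell}\,x_{k,\ell}+\sqrt{P^\alpha}\,h_{kj,\ell}\,x_{j,\ell}+z_{k,\ell},\qquad \{k,j\}=\{1,2\}.$$
Here $x_{k,\ell}$ is sent by node $k$ of layer $\ell-1$ with average power at most one, and $P\ge1$. The noises are independent standard Gaussians. The gains are nonzero real constants known to all nodes. Relays are causal and full-duplex, and every node may use private randomness.

Node $k$ of layer $0$ (source $k$) sends a uniform message $w_k$ of rate $R_k$ to node $k$ of layer $L$ (destination $k$), over $n$ channel uses. The messages are independent. The GDoF region $\mathcal D$ is the closure of the set of pairs $(d_1,d_2)$ for which rates $R_k=\frac{d_k}2\log P+o(\log P)$ are achievable. The secure region $\mathcal D_s$ is defined with the additional requirement $\mathbb I(w_k;y^n_{j,L})=o(n)$ for $j\ne k$. Relays are trusted.

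Let $\sigma=\max\{1,\alpha\}$ and $\omega=\min\{1,\alpha\}$. Following the links of strength $\sigma$ (the direct links if $\alpha=1$) splits the nodes into two *tracks*. Track $A$ starts at source 1 and track $B$ at source 2. With the nodes relabeled by track and the hop index omitted,
$$\begin{aligned}y_A&=\sqrt{P^\sigma}g_{AA}x_A+\sqrt{P^\omega}g_{AB}x_B+z_A,\\ y_B&=\sqrt{P^\sigma}g_{BB}x_B+\sqrt{P^\omega}g_{BA}x_A+z_B.\end{aligned}\tag{1}$$
If $\alpha>1$ and $L$ is odd, track $A$ ends at destination 2, and we call the network *crossed*. Otherwise it ends at destination 1, and we call the network *straight*.

### B. Deterministic model

Let $\mathbb K=\mathbb Q(t)$, where $t$ is an indeterminate. For integers $0\le\nu\le m$, let $S$ be the $m\times m$ matrix that shifts a vector down by $m-\nu$ positions. In the *$(m,\nu)$ model*, each hop maps the inputs $\boldsymbol a,\boldsymbol b\in\mathbb K^m$ of the two tracks by
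$$(\boldsymbol a,\boldsymbol b)\mapsto(\boldsymbol a+S\boldsymbol b,\ \boldsymbol b+tS\boldsymbol a).\tag{2}$$
The model is straight or crossed according to the Gaussian network. A pair $(r_1,r_2)$ is achievable if $\mathbb K$-linear maps at the nodes let destination $k$ recover an arbitrary message in $\mathbb K^{r_k}$, for $k=1,2$.

We use two facts.

**(F1)** Nodes can change basis, so only the similarity class of $S$ matters. Schemes can be combined by direct sums. In particular, the $(cm,c\nu)$ model consists of $c$ copies of the $(m,\nu)$ model.

**(F2)** If $\nu<m$, we may set $t=1$ in (2). Indeed, $S$ is then nilpotent. Number the coordinates of each Jordan chain by $i=0,1,\dots$, so that $S$ maps position $i$ to position $i+1$. Scaling coordinate $i$ by $t^{-\lfloor i/2\rfloor}$ on track $A$ and by $t^{-\lceil i/2\rceil}$ on track $B$ removes $t$.

### C. From the deterministic model to the Gaussian channel

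**Lemma 1.** *The following holds for almost all gains. Suppose that $(r_1,r_2)$ is achievable in the $(m,\nu)$ model, and that $\delta>0$ satisfies $m\delta\le\sigma$ and $(m-\nu)\delta=\sigma-\omega$. Then for every $\epsilon>0$ and all large $P$, there are symbol-by-symbol node maps and independent finite-valued source symbols $V_1,V_2$ such that*
$$\mathbb I(V_k;y_{k,L})\ge(r_k\delta-\epsilon)\tfrac12\log P,\qquad k=1,2.$$
*Consequently, $(r_1\delta,r_2\delta)\in\mathcal D$.*

*Proof.* See Appendix A. ∎

## III. Main Results

### A. The GDoF region

For $\mu\ge1$, define
$$\mathcal R(\mu)=\{(d_1,d_2)\in\mathbb R_+^2:\ d_1,d_2\le\min\{\mu,L\},\ \ d_1+d_2\le\mu+L-1\}.$$

**Theorem 1.** *Let $L\ge2$ and $\alpha\ge0$. For almost all gains,*
$$\mathcal D=\begin{cases}[0,\max\{1,\alpha\}]^2&\text{if $\alpha\le1$ or $L$ is even},\\ \mathcal R(\alpha)&\text{if $\alpha>1$ and $L$ is odd}.\end{cases}$$
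*The outer bounds hold for all nonzero gains.*

*Proof.* The converse is given by Lemma 2 in Section IV. Achievability follows from Lemma 1 and Lemma 4, as explained in Remark 1 of Section V. ∎

At $L=1$, the formula for $\mathcal R(\alpha)$ reduces to the known strong-interference region [1].

**Corollary 1.** *For odd $L\ge3$, $\alpha>1$ and almost all gains, the sum GDoF is*
$$d_{\rm sum}=\min\{2\alpha,\ \alpha+L-1,\ 2L\}.$$

**Example 1.** Let $L=3$. At $\alpha=2$ the sum GDoF is $4$, the same as with full cooperation in every layer. At $\alpha=3$ it is $5$, although the cut-set bound allows each user $3$. With two or four hops, the sum GDoF at $\alpha=3$ is $6$.

### B. The cost of secrecy

**Theorem 2.** *Let $L\ge2$. For almost all gains, $\mathcal D_s=\mathcal D$ if and only if $L$ is even or $\alpha\le L-1$. If $L$ is odd and $\alpha>L-1$, every point of $\mathcal D_s$ satisfies*
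$$d_1+d_2\le\min\Big\{\frac{2\alpha+4(L-1)}3,\ 2L-1\Big\}.\tag{3}$$

*Proof.* Suppose that $L$ is odd and $\alpha>L-1$. Then $\alpha>2$, and (3) follows from Lemma 2. The right side of (3) is strictly below $\min\{\alpha+L-1,2L\}$, which is the sum GDoF without secrecy.

In all other cases $\mathcal D=[0,\sigma]^2$. The schemes of Remark 1 then turn the network into a memoryless interference channel with
$$\mathbb I(V_k;y_{k,L})\ge(\sigma-\epsilon)\tfrac12\log P,\qquad k=1,2,$$
for arbitrarily small $\epsilon$. On a memoryless interference channel with independent inputs, the rates
$$R_k=\big[\mathbb I(V_k;y_{k,L})-\mathbb I(V_k;y_{j,L}\mid V_j)\big]^+,\qquad j\ne k,$$
are securely achievable [13, Theorem 2], [14, Theorem 2]. Since the received power is $O(P^\sigma)$,
$$\mathbb I(V_k;y_{j,L}\mid V_j)=\mathbb I(V_1,V_2;y_{j,L})-\mathbb I(V_j;y_{j,L})\le\tfrac\epsilon2\log P+O(1).$$
Letting $\epsilon\to0$ gives $(\sigma,\sigma)\in\mathcal D_s$. ∎

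## IV. Converse

**Lemma 2.** *Every point of $\mathcal D$ satisfies $d_1,d_2\le\sigma$. In a crossed network it also satisfies*
$$d_1,d_2\le L,\qquad d_1+d_2\le\alpha+L-1.\tag{4}$$
*In a crossed network with $\alpha\ge2$, every point of $\mathcal D_s$ satisfies*
$$2d_1+d_2\le\alpha+2(L-1),\qquad d_1+2d_2\le\alpha+2(L-1),\qquad d_1+d_2\le2L-1.\tag{5}$$

Throughout this section, signals are length-$n$ sequences and $\Lambda=\frac n2\log P$. We write $\lesssim$ for an inequality that holds up to $cn+o(n)$, where $c$ does not depend on $P$. The bound $d_k\le\sigma$ follows from Fano's inequality and the received power at destination $k$.

Now let the network be crossed, so that $\sigma=\alpha$ and $\omega=1$. Define
$$\mathcal A_\ell=(w_1,x_{A,\ell}),\qquad \mathcal B_\ell=(w_2,x_{B,\ell}),$$
$$s_{A,\ell}=\sqrt P\,g_{BA,\ell}\,x_{A,\ell}+z_{B,\ell},\qquad s_{B,\ell}=\sqrt P\,g_{AB,\ell}\,x_{B,\ell}+z_{A,\ell}.$$
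Thus $s_{A,\ell}$ is what track $A$ passes to track $B$ in hop $\ell$, and $s_{B,\ell}$ is the reverse.

### A. Information exchanged in the first $L-1$ hops

By (1), $\mathcal A_{\ell+1}$ is a function of $(\mathcal A_\ell,s_{B,\ell})$ and private randomness. Likewise, $\mathcal B_{\ell+1}$ is a function of $(\mathcal B_\ell,s_{A,\ell})$ and independent private randomness. Hence
$$\mathbb I(w_2;\mathcal A_{\ell+1})\le\mathbb I(w_2;\mathcal A_\ell)+\mathbb I(w_2;s_{B,\ell}\mid\mathcal A_\ell).$$
As in dependence-balance arguments [15], we also have
$$\mathbb I(\mathcal A_{\ell+1};\mathcal B_{\ell+1})\le\mathbb I(\mathcal A_\ell;\mathcal B_\ell)+\mathbb I(\mathcal A_\ell;s_{A,\ell}\mid\mathcal B_\ell)+\mathbb I(s_{B,\ell};\mathcal B_\ell,s_{A,\ell}\mid\mathcal A_\ell).$$
Each conditional term is at most the entropy of the corresponding signal $s$ minus the entropy of its noise, and is therefore $\lesssim\Lambda$. Also, $\mathcal A_1$ and $\mathcal B_1$ are independent. Dropping the hop index for $\ell=L$ from now on, we obtain
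$$\mathbb I(w_2;\mathcal A)\lesssim(L-1)\Lambda,\qquad \mathbb I(\mathcal A;\mathcal B)\lesssim2(L-1)\Lambda.\tag{6}$$

### B. Proof of (4)

Destination 1 observes $y_B$ and destination 2 observes $y_A$. Fano's inequality gives
$$nR_2\lesssim\mathbb I(w_2;\mathcal A,s_B)\lesssim\mathbb I(w_2;\mathcal A)+\Lambda.\tag{7}$$
By (6), $d_2\le L$. The bound on $d_1$ is symmetric.

Next, let $J_1=\mathbb I(w_2;s_B\mid\mathcal A,y_B)$. Then
$$\begin{aligned}n(R_1+R_2)&\lesssim\mathbb I(w_1;y_B)+\mathbb I(w_2;\mathcal A,y_B,s_B)\\ &=\mathbb I(w_1;y_B)+\mathbb I(w_2;y_B\mid\mathcal A)+\mathbb I(w_2;\mathcal A)+J_1\\ &\le\mathbb I(\mathcal A,w_2;y_B)+\mathbb I(w_2;\mathcal A)+J_1\\ &\lesssim\alpha\Lambda+\mathbb I(w_2;\mathcal A).\end{aligned}\tag{8}$$
The third line holds because $\mathcal A$ contains $w_1$. The last line uses the received power and Lemma 3 below. Combining (8) with (6) proves the sum bound.

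### C. Proof of (5)

Secrecy and Fano's inequality imply
$$\mathbb I(w_1;y_A\mid w_2)\le\mathbb I(w_1;y_A)+\mathbb H(w_2\mid y_A)=o(n).$$
With $J_2=\mathbb I(w_1;s_A\mid y_A,w_2)$, Lemma 3 then gives
$$\mathbb I(w_1;s_A\mid w_2)\le\mathbb I(w_1;y_A\mid w_2)+J_2\lesssim0.$$
Since $y_B$ is a function of $(x_B,s_A)$,
$$\begin{aligned}nR_1&\lesssim\mathbb I(w_1;s_A\mid w_2)+\mathbb I(w_1;x_B\mid s_A,w_2)\\ &\lesssim\mathbb I(w_1,s_A;x_B\mid w_2)\\ &\le\mathbb I(\mathcal A;x_B\mid w_2)\\ &=\mathbb I(\mathcal A;\mathcal B)-\mathbb I(w_2;\mathcal A)\\ &\lesssim2(L-1)\Lambda-\mathbb I(w_2;\mathcal A).\end{aligned}\tag{9}$$
The third line holds because $s_A$ is obtained from $x_A$ by adding independent noise.

The term $\mathbb I(w_2;\mathcal A)$ cancels when (9) is added to (8), which gives $2d_1+d_2\le\alpha+2(L-1)$. It also cancels when (9) is added to (7), which gives $d_1+d_2\le2L-1$. The remaining bound is symmetric. ∎

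It remains to bound $J_1$ and $J_2$. The estimate of $J_2$ follows the one-hop argument of [7, Lemma 4]: a receiver can reconstruct the part of a signal that arrives above the interference.

**Lemma 3.** *If $\alpha\ge1$, then $J_1\lesssim0$. If $\alpha\ge2$, then $J_2\lesssim0$.*

*Proof.* Let $\kappa=P^{(1-\alpha)/2}g_{AB}/g_{BB}$, which is bounded for $\alpha\ge1$. We have
$$s_B-\kappa\big(y_B-\sqrt P\,g_{BA}x_A\big)=z_A-\kappa z_B.$$
Hence $J_1\le\mathrm h(z_A-\kappa z_B)-\mathrm h(z_A)\lesssim0$.

Let $\kappa'=P^{(1-\alpha)/2}g_{BA}/g_{AA}$. Then
$$s_A-\kappa'y_A=z_B-\kappa'z_A-\kappa'\sqrt P\,g_{AB}x_B.$$
For $\alpha\ge2$ the right side has bounded average power. Hence $J_2\le\mathrm h(s_A-\kappa'y_A)-\mathrm h(z_B)\lesssim0$. ∎

## V. Achievability for the Deterministic Model

Up to interchanging the users, the dominant corner of $\mathcal R(\mu)$ is
$$\boldsymbol d(\mu)=\begin{cases}(\mu,\mu)&1\le\mu\le L-1,\\ (\mu,L-1)&L-1\le\mu\le L,\\ (L,\mu-1)&L\le\mu\le L+1,\\ (L,L)&\mu\ge L+1.\end{cases}\tag{10}$$

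**Lemma 4.** *Let $L\ge2$.*

*(a) In the straight $(2m,2\nu)$ model, $(2m,2m)$ is achievable.*

*(b) Let $L$ be odd, $1\le\nu<m$ and $\mu=m/\nu$. For some integer $c\ge1$, the pair $c\nu\,\boldsymbol d(\mu)$ is achievable in the crossed $(cm,c\nu)$ model. The same holds with the users interchanged.*

**Remark 1 (Achievability proof of Theorem 1).** If $\alpha=1$, take $m=\nu=\delta=1$. Otherwise, for a large integer $K$, take
$$\delta=\frac{\sigma-\omega}K,\qquad m=\lfloor\sigma/\delta\rfloor,\qquad \nu=m-K.$$
Apply Lemma 1 to the scheme of Lemma 4, with parameters $(cm,c\nu,\delta/c)$; in the straight case $c=2$. As $K\to\infty$, we have $m\delta\to\sigma$ and $\nu\delta\to\omega$. We thus approach $(\sigma,\sigma)$ in the straight case, and $\boldsymbol d(\alpha)$ and its mirror image in the crossed case. Time sharing gives the whole region.

We now prove Lemma 4.

### A. Straight networks

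The matrix of one hop is $H=\begin{pmatrix}I&S\\ tS&I\end{pmatrix}$. It is invertible because $I-tS^2$ is invertible over $\mathbb K$. Two hops are neutralized, as in [3], by
$$H\begin{pmatrix}I&0\\0&-I\end{pmatrix}H=\begin{pmatrix}I-tS^2&0\\0&tS^2-I\end{pmatrix}.\tag{11}$$

For three hops, use two copies of the model, so that $S$ is replaced by $\bar S=S\oplus S$. Let
$$D=\begin{pmatrix}0&-I\\ I&-I-tS^2\end{pmatrix}.$$
This matrix is invertible, commutes with $\bar S$, and satisfies
$$D^2+(I+t\bar S^2)D+I=0.$$
In both relay layers, let track $A$ apply $I$ and track $B$ apply $D$. The off-diagonal blocks of the three-hop matrix are $\bar S$ and $t\bar S$ times $D^2+(I+t\bar S^2)D+I$, so they vanish. The three-hop matrix is invertible, and hence so are its diagonal blocks.

Every $L\ge2$ is a sum of twos and threes, which proves part (a).

### B. Crossed networks with $\mu\le2$

By (F2), set $t=1$. By (11), it suffices to exchange the contents of the two tracks in three hops. The Jordan blocks of $S$ have size at least $\lfloor m/(m-\nu)\rfloor\ge2$. By (F1), with $c=2$, we may therefore assume that $S$ consists of two Jordan blocks of the same size $j\ge2$.

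**Lemma 5.** *For every $j\ge2$ there are unipotent matrices $G_1,G_2,G_3\in\mathrm{GL}_{2j}(\mathbb Q)$, each with two Jordan blocks of size $j$, such that $G_3G_2G_1=-I$.*

*Proof.* See Appendix B. ∎

By changing basis on both tracks, we can make hop $\ell$ act as
$$(\boldsymbol a,\boldsymbol b)\mapsto(\boldsymbol a+X_\ell\boldsymbol b,\ \boldsymbol b+X_\ell\boldsymbol a)$$
for any $X_\ell$ similar to $S$. This multiplies $\boldsymbol a\pm\boldsymbol b$ by $I\pm X_\ell$. Let $M_0^\pm=I$ and $M_\ell^\pm=(I\pm X_\ell)M_{\ell-1}^\pm$. Choose successively
$$\widehat G_\ell=M^-_{\ell-1}G_\ell(M^-_{\ell-1})^{-1},\qquad X_\ell=(\widehat G_\ell-I)(\widehat G_\ell+I)^{-1}.$$
The matrix $X_\ell$ is nilpotent with the same Jordan form as $G_\ell-I$, so it is similar to $S$.

Since $I+X_\ell=(I-X_\ell)\widehat G_\ell$, induction gives $M_\ell^+=M_\ell^-G_\ell\cdots G_1$. Hence $M_3^+=-M_3^-$, and the three hops act as
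$$(\boldsymbol a,\boldsymbol b)\mapsto(-M_3^-\boldsymbol b,\ -M_3^-\boldsymbol a).$$
As $M_3^-$ is invertible, both users achieve full rate. This proves part (b) for $\mu\le2$.

### C. Crossed networks with $\mu\ge2$

Now $S$ has $\nu$ Jordan blocks of size two and $m-2\nu$ blocks of size one. The basic case is $\nu=1$.

**Lemma 6.** *Let $L\ge3$ be odd. The crossed $(p,1)$ model achieves $(L,L)$ if $p\ge L+1$, achieves $(L,L-1)$ if $p=L$, and achieves $(L-1,L-1)$ if $p=L-1$.*

*Proof.* Again set $t=1$. In each hop, the top coordinate of each track is added to the bottom coordinate of the other.

*Case $p\ge L+1$.* Each track holds $L$ symbols. In every hop it puts one not yet transferred symbol of its own source on top and a zero at the bottom. The next node discards the top coordinate and keeps the newly arrived bottom one. After $L$ hops, all symbols have changed tracks.

*Case $p=L$.* After a change of basis on each track, a hop can implement any simultaneous update
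$$\boldsymbol a\leftarrow\boldsymbol a+f(\boldsymbol b)\boldsymbol u,\qquad \boldsymbol b\leftarrow\boldsymbol b+g(\boldsymbol a)\boldsymbol v,\tag{12}$$
where $f,g$ are nonzero linear forms, $\boldsymbol u,\boldsymbol v$ are nonzero vectors, and $g(\boldsymbol u)=f(\boldsymbol v)=0$. To see this on track $A$, take $g$ as the first coordinate and $\boldsymbol u$ as the last basis vector; track $B$ is the same.

In hop $\ell$, choose
$$g(\boldsymbol a)=a_\ell,\qquad \boldsymbol u=\boldsymbol e_{\ell+1}-\boldsymbol e_{\ell-1},\qquad f(\boldsymbol b)=b_{\ell-1}-b_{\ell+1},\qquad \boldsymbol v=\boldsymbol e_\ell.$$
Here $\boldsymbol e_i$ are the unit vectors, and all coordinates and unit vectors with index outside $\{1,\dots,L\}$ are zero. Source 1 sends an arbitrary $\boldsymbol a$. Source 2 sends $\boldsymbol b$ with $b_1=0$.

Let $\boldsymbol a',\boldsymbol b'$ be the final vectors. Let $\gamma_\ell$ and $\phi_\ell$ be the values of $g$ and $f$ in hop $\ell$, with $\phi_0=0$. Then
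$$\gamma_\ell=a_\ell+\phi_{\ell-1},\qquad \phi_\ell=b'_{\ell-1}-b_{\ell+1},\qquad b'_\ell=b_\ell+\gamma_\ell,$$
and $a'_\ell=\gamma_\ell-\phi_{\ell+1}$ for $\ell\le L-1$. Substitution gives
$$b'_\ell=a_\ell+b'_{\ell-2}\quad(1\le\ell\le L),\qquad a'_\ell=b_{\ell+2}-b_\ell\quad(1\le\ell\le L-1).\tag{13}$$

Destination 1 recovers $\boldsymbol a$ from the first relation. Destination 2 uses the second. It recovers $b_3,b_5,\dots,b_L$ starting from $b_1=0$. Since $L$ is odd, it also recovers $b_{L-1},b_{L-3},\dots,b_2$ starting from $b_{L+1}=0$.

*Case $p=L-1$.* Let $\boldsymbol r=(1,0,1,\dots,0,1)^{\mathsf T}\in\mathbb K^L$. Run the same scheme with track $A$ restricted to
$$W=\{\boldsymbol a:\ a_1+a_3+\dots+a_L=0\}$$
and track $B$ taken modulo $\boldsymbol r$. Both spaces have dimension $L-1$.

Every $\boldsymbol u$ lies in $W$, and every $f$ vanishes on $\boldsymbol r$. For $L\ge3$, every $g$ is nonzero on $W$ and every $\boldsymbol v$ is nonzero modulo $\boldsymbol r$. So the updates still have the form (12).

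Destination 2 decodes as before. Destination 1 knows $\boldsymbol b'$ modulo $\boldsymbol r$. By (13), $b'_L=a_1+a_3+\dots+a_L=0$. This determines $\boldsymbol b'$, and hence $\boldsymbol a$. ∎

Section V-B and Lemma 6 achieve $\boldsymbol d(p)$ per copy of the $(p,1)$ model, using two copies at a time, for $p=2$ and for every integer $p\ge L-1$. Any $\mu\ge2$ lies between two consecutive such values $p<p'$, and $\boldsymbol d$ is affine on $[p,p']$.

Take $2(p'\nu-m)$ copies of the $(p,1)$ model and $2(m-p\nu)$ copies of the $(p',1)$ model. Their direct sum has the same Jordan form as the $(cm,c\nu)$ model with $c=2(p'-p)$, and it achieves $c\nu\,\boldsymbol d(\mu)$. With $t=1$ the model is symmetric in the two users, so the mirror point is achievable as well. This completes the proof of Lemma 4. ∎

## VI. Conclusion and Discussion

We determined the GDoF region of the symmetric multi-hop interference channel with perfect channel knowledge. An odd number $L$ of hops is as good as full cooperation exactly when $\alpha\le L-1$, and the same condition decides whether secrecy is free.

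For odd $L$ and $\alpha>L-1$, we proved that secrecy strictly reduces the sum GDoF, but we did not determine the secure region, and we do not claim that (3) is tight. Networks whose link strengths vary from hop to hop are another natural next step.

## Appendix A: Proof of Lemma 1

We use Sprindžuk's theorem [16] in the following form. For almost every real $\theta$ and every $d\ge1$, there is a constant $c>0$ such that
$$|f(\theta)|\ge c\,\|f\|^{-d-1}\tag{14}$$
for every nonzero $f\in\mathbb Z[t]$ of degree at most $d$. Here $\|f\|$ is the largest absolute value of a coefficient. For almost all gains, (14) holds for the cross-ratio $\theta=g_{AB}g_{BA}/(g_{AA}g_{BB})$ of every hop.

*Symbols.* In each layer, multiply the matrices of both nodes by a common nonzero polynomial so that all entries lie in $\mathbb Z[t]$. Each destination then obtains its message times a fixed nonzero polynomial.

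Let $V_k$ be uniform over the vectors of $r_k$ integer polynomials of degree less than $N$ with coefficients in $[-Q,Q]$. There is an integer $c_0$, depending only on the scheme, such that all entries of all vectors in the network lie in
$$\mathcal P=\{f\in\mathbb Z[t]:\ \deg f\le d,\ \|f\|\le c_0Q\},\qquad d=N+c_0.$$
Set $\rho=P^{-\delta/2}$ and $Q=\lfloor\rho^{-1/(d+3)}\rfloor$. Constants below may depend on $N$ and the gains, but not on $P$.

*One hop.* For $\boldsymbol u\in\mathcal P^m$, let $[\boldsymbol u]=\sum_{i=1}^m\rho^{i-1}u_i(\theta)$, where $\theta$ is the cross-ratio of the current hop. Nodes holding $\boldsymbol a$ and $\boldsymbol b$ send
$$x_A=\frac\beta Q[\boldsymbol a],\qquad x_B=\frac\beta Q\,\frac{g_{AA}}{g_{AB}}[\boldsymbol b],$$
where the constant $\beta>0$ is small enough to meet the power constraint.

We have $\rho^{m-\nu}=P^{(\omega-\sigma)/2}$ and $P^{-\sigma/2}\le\rho^m$. After scaling by known factors, the outputs (1) are therefore
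$$[\boldsymbol a]+\rho^{m-\nu}[\boldsymbol b]+O(\rho^mQ|z_A|),\qquad [\boldsymbol b]+\theta\rho^{m-\nu}[\boldsymbol a]+O(\rho^mQ|z_B|).$$
Each has the form $[\boldsymbol v]+O(\rho^mQ(1+|z|))$, where $\boldsymbol v$ is the corresponding output of (2).

Suppose that $\boldsymbol v,\boldsymbol v'\in\mathcal P^m$ first differ in entry $i$. By (14) and $\rho Q^{d+3}\le1$, for large $P$,
$$\big|[\boldsymbol v]-[\boldsymbol v']\big|\ge\rho^{i-1}\big(c_1Q^{-d-1}-c_2\rho Q\big)\ge\tfrac12c_1\rho^{m-1}Q^{-d-1}.$$
On the other hand, $\rho^mQ\le\rho^{m-1}Q^{-d-2}$. Nearest-point decoding thus recovers $\boldsymbol v$ unless $1+|z|\ge c_3Q$, an event whose probability tends to zero.

*The whole network.* Each relay decodes its vector and applies its matrix. If the result lies outside $\mathcal P^m$, it sends zero. The relays pass on formal polynomials, so it does not matter that $\theta$ changes from hop to hop.

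By the union bound, destination $k$ recovers $V_k$ with probability tending to one. Fano's inequality gives
$$\mathbb I(V_k;y_{k,L})\ge(1-o(1))\,r_kN\log(2Q+1)=(1-o(1))\,\frac{N}{N+c_0+3}\,r_k\delta\cdot\tfrac12\log P.$$
Taking $N$ large proves the first claim. The network is now a memoryless interference channel, on which independent random codes achieve the rates $\mathbb I(V_k;y_{k,L})$. ∎

## Appendix B: Proof of Lemma 5

Say that a matrix has *type $j$* if it is unipotent with exactly two Jordan blocks, both of size $j$.

### A. Even $j$

Let
$$T_1=\begin{pmatrix}1&0\\-4&1\end{pmatrix},\qquad T_2=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad T_3=-(T_2T_1)^{-1}.$$
The matrix $T_3$ has trace $2$ and determinant $1$, and it is not the identity. So all three matrices are nontrivial unipotents. Their symmetric powers $\mathrm{Sym}^{j-1}T_i$ are single Jordan blocks of size $j$, with product $(-1)^{j-1}I=-I$. Let $G_i$ be the direct sum of two copies of $\mathrm{Sym}^{j-1}T_i$.

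### B. The case $j=3$

Let
$$G_1=\begin{pmatrix}1&0&0&0&0&0\\0&1&0&0&0&0\\1&2&1&0&0&0\\-2&-3&0&1&0&0\\-3&-1&1&1&1&0\\4&1&-4&-3&0&1\end{pmatrix},\qquad U=\begin{pmatrix}1&0&1&1&-3&-1\\0&1&-2&-3&2&1\\0&0&1&0&-3&-2\\0&0&0&1&2&1\\0&0&0&0&1&0\\0&0&0&0&0&1\end{pmatrix},$$
$$C=\begin{pmatrix}1&0&0&0&0&0\\0&1&0&0&0&0\\1&0&1&-1&0&0\\0&1&0&1&0&0\\1&0&0&0&1&0\\0&1&2&0&0&1\end{pmatrix},\qquad Z=\begin{pmatrix}0&0&1&0&2&0\\0&0&0&1&-2&0\\0&0&0&0&1&1\\0&0&0&0&0&-1\\0&0&0&0&0&0\\0&0&0&0&0&0\end{pmatrix}.$$
Direct multiplication gives $(G_1+U)C=UCZ$, and $\det C=1$. Put
$$G_2=U^{-1},\qquad G_3=(I-CZC^{-1})^{-1}.$$
Then $G_2G_1=-I+CZC^{-1}$, so $G_3G_2G_1=-I$.

Partitioned into $2\times2$ blocks, each of $G_1-I$, $U-I$ and $Z$ is strictly block triangular, with invertible blocks next to the diagonal. Hence $G_1,G_2,G_3$ all have type $3$.

### C. Odd $j\ge5$

Let $G_i$ be the type-$3$ triple above, acting on $E=\mathbb Q^6$. Let $G_i'$ be the triple of even type $j'=j-3$ from part A, acting on $E'$. We glue the two triples together.

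*Step 1: if $\eta:E\to E'$ is linear and $\eta G_i=G_i'\eta$ for $i=1,2$, then $\eta=0$.*

Suppose that $j'=2$. Then $\eta$ vanishes on the images of $(G_1-I)^2$ and $(G_2-I)^2$, which are the third and first coordinate blocks. The kernel of $\eta$ is $G_1$-invariant, and $G_1-I$ maps the first block onto the second modulo the third. Hence $\eta=0$.

Suppose that $j'\ge4$ and $\eta\ne0$. The image of $\eta$ is $G_1'$-invariant, so it contains a nonzero fixed vector $\boldsymbol x$ of $G_1'$. In each summand, $\boldsymbol x$ is a multiple of $\boldsymbol v^{j'-1}$, where $\boldsymbol v\neq0$ is fixed by $T_1$. Since $T_2\boldsymbol v\ne\boldsymbol v$, we have $(G_2'-I)^{j'-1}\boldsymbol x\ne0$. This contradicts $(G_2'-I)^3\eta=\eta(G_2-I)^3=0$.

*Step 2: gluing.* Choose $F_i:E'\to E$ so that
$$\widetilde G_i=\begin{pmatrix}G_i&F_i\\0&G_i'\end{pmatrix}$$
has type $j$. This is possible because a matrix $T$ of type $j$ has type $3$ on $\ker(T-I)^3$ and type $j'$ on the quotient.

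The product $\widetilde G_3\widetilde G_2\widetilde G_1$ has diagonal blocks $-I$. Conjugating $\widetilde G_i$ by $\begin{pmatrix}I&\xi_i\\0&I\end{pmatrix}$ for $i=1,2$ preserves the types and changes the upper right block of the product by
$$\Phi(\xi_1,\xi_2)=G_3G_2(\xi_1G_1'-G_1\xi_1)+G_3(\xi_2G_2'-G_2\xi_2)G_1'.$$
It suffices to show that the linear map $\Phi$ is onto.

Suppose that $\eta:E\to E'$ satisfies $\operatorname{tr}(\eta\,\Phi(\xi_1,\xi_2))=0$ for all $\xi_1,\xi_2$. Then
$$G_1'\eta G_3G_2=\eta G_3G_2G_1=-\eta,\qquad G_2'G_1'\eta G_3=G_1'\eta G_3G_2.$$
Since $G_3G_2=-G_1^{-1}$, the first identity gives $G_1'\eta=\eta G_1$. Since $G_3=-G_1^{-1}G_2^{-1}$, the second then gives $G_2'\eta=\eta G_2$. By Step 1, $\eta=0$.

Thus $\Phi$ is onto, and we can choose $\xi_1,\xi_2$ so that the product equals $-I$. ∎
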